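\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fgmod}{mod}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\mathscr{M}}
\newcommand{\ud}{\underline{d}}
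\newcommand{\ue}{\underline{e}}
\newcommand{\um}{\underline{m}}
\newcommand{\un}{\underline{n}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uone}{\underline{1}}
\newcommand{\uzero}{\underline{0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of asymptotic stability]{A short proof of asymptotic
stability for coherent functors and powers of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D07, 13A15; Secondary 13A30, 13D40}
\keywords{Coherent functors; Rees rings; Associated primes; Hilbert polynomials}

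\begin{document}

\begin{abstract}
Let $I_1,\dots,I_r$ be ideals in a Noetherian ring $R$, let $N$ be a submodule
of a finitely generated $R$-module $M$, and let $F$ be a coherent functor. Dey,
Ghosh, Pramanik, Puthenpurakal and Sahoo proved that the associated primes of
$F(M/I_1^{n_1}\cdots I_r^{n_r}N)$, and the grade of an ideal on this module, are
eventually constant. They also proved that its length, when finite, is
eventually a polynomial, and they bounded the degree when $R$ is local. We give
a short proof of all these statements. It rests on the snake lemma and the
classical theory of Hilbert polynomials, and it quotes no earlier stability
theorem. It also shows that the analytic spread in the degree bound may be
taken with respect to $N$ instead of $M$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $R$ is a commutative Noetherian ring, $\fgmod(R)$ is its category of
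finitely generated modules, and $\lambda_R$ denotes length. A family indexed by
$\bn^r$ \emph{stabilizes} if it is constant on $\ud+\bn^r$ for some
$\ud\in\bn^r$. For ideals $I_1,\dots,I_r$ and $\un=(n_1,\dots,n_r)$, we
abbreviate $I_1^{n_1}\cdots I_r^{n_r}$ to $\bI^{\un}$. Let $N\subseteq M$ be
modules in $\fgmod(R)$. The prototypes for the results below are Brodmann's
theorems \cite{B79,B79b} that $\Ass_R(M/I^nM)$ and $\grade(J,M/I^nM)$ stabilize
for any ideals $I$ and $J$.

Kingsbury-Sharp \cite[Thm.~1.5]{KS96} extended the statement on associated
primes to $M/\bI^{\un}N$. After work of Melkersson-Schenzel \cite[Thm.~1]{MS93}
on Tor, Katz-West \cite[Cor.~3.5]{KW04} extended it further to
$\Ext^i_R(L,M/\bI^{\un}N)$ and $\Tor_i^R(L,M/\bI^{\un}N)$ with $L\in\fgmod(R)$.
A shorter proof of that result is due to Ghosh-Puthenpurakal \cite{GP19}. For
$r=1$ and $N=M$, the polynomial growth of the lengths of these modules was
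established by Kodiyalam \cite[Thm.~2]{Ko93} and, with a sharp degree bound, by
Theodorescu \cite[Cor.~4]{Th02}. The following notion allows Ext and Tor to be
treated together. Write $h_L:=\Hom_R(L,-)$.

\begin{definition}[\cite{A66,H98}]
An $R$-linear covariant functor $F\colon\fgmod(R)\to\fgmod(R)$ is
\emph{coherent} if it is the cokernel of a natural transformation
$h_{L'}\to h_L$ with $L,L'\in\fgmod(R)$.
\end{definition}

\begin{example}[{\cite[Exam.~2.4 and 2.5]{H98}}]
If $L\in\fgmod(R)$, then $\Ext^i_R(L,-)$ and $\Tor_i^R(L,-)$ are coherent in
every degree $i\ge0$.
\end{example}

For one ideal, Se \cite{Se17} proved Brodmann's theorems with a coherent functor
applied to the quotients. Banda-Melkersson \cite[Thms.~2.5, 3.3 and 3.5]{BM19}
simplified the proofs and added the polynomial growth of lengths. Puthenpurakal
\cite[Thm.~1.4]{P24} obtained such results for a larger class of singly graded
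modules. The case of several ideals is the main theorem of
Dey-Ghosh-Pramanik-Puthenpurakal-Sahoo \cite[Thms.~1.3 and 2.12]{DGPPS}. The
purpose of this article is to give a simpler proof of their theorem.

\begin{theorem}[See Theorem~\ref{th:main}]\label{th:intro}
Let $F$ be a coherent functor and $J$ an ideal of $R$. The families
$\Ass_R(F(M/\bI^{\un}N))$ and $\grade(J,F(M/\bI^{\un}N))$ stabilize. If
$\lambda_R(F(M/\bI^{\un}N))$ is eventually finite, then it eventually agrees
with a polynomial $P\in\mathbb{Q}[n_1,\dots,n_r]$. When $R$ is local, this
polynomial satisfies the sharp bound
\[
\deg P\le\max\{\dim F(M),\ \ell_M(\bI)-r\},
\]
where $\ell_M(\bI)$ is the analytic spread defined in
{\rm Setup~\ref{setup}}.
\end{theorem}

The proof in \cite{DGPPS} lifts a map to free presentations and applies the
Artin-Rees lemma twice, to bring $F(M/\bI^{\un}N)$ into the form
$(U+\bI^{\un-\ud}V)/\bI^{\un-\ud}W$. This normal form is also the tool in the
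recent paper \cite{GNP26}. Stability of its associated primes is then quoted
from \cite{KW04}. The statement on grade uses the theorem of \cite{BM19} that
composites of coherent functors are coherent. The statement on length uses a
third application of Artin-Rees, the theorem of \cite{KS96}, Hilbert-Samuel
polynomials of several ideals, and an argument with integral closures.

We need neither the normal form nor these theorems. The graded map
\begin{equation}\label{eq:map}
\bigoplus_{\un}F(M)\longrightarrow\bigoplus_{\un}F(M/\bI^{\un}N)
\end{equation}
has finitely generated kernel and cokernel over the Rees ring. This is evident
for the identity functor, and the snake lemma carries it to every coherent
functor. Consequently $F(M/\bI^{\un}N)$ has a filtration whose factors are one
fixed module and components of $r+1$ fixed finitely generated graded modules.
This filtration confines the associated primes to a finite set, and adding the
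lengths of its factors gives $P$. Keeping track of supports over the Rees ring
produces the analytic spread in the degree bound, even with $\ell_N(\bI)$ in
place of $\ell_M(\bI)$.

The closest earlier argument is Puthenpurakal's. For $r=1$, the property of
\eqref{eq:map} just stated is implicit in his proof of \cite[Thm.~3.5]{P24},
which also uses the snake lemma, and the idea of a class of graded modules
closed under coherent functors appears there. He deduces the asymptotic
statements through quasi-finite modules and a theorem of Amao type, and the
degree bound above is not obtained there. Isomorphisms modulo a class of modules
are due to Serre \cite{S53}, and filtering by quotients of consecutive powers
goes back to \cite{B79}. Testing finitely many candidate primes one at a time is
a familiar device, cf.~\cite{GP19}. We detect grade by finitely many Ext
modules, as is done in \cite{P24,DGPPS}.

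Section~\ref{sec:main} contains the proof of Theorem~\ref{th:intro}, including
the criterion of \cite{DGPPS} for equality in the bound. In
Section~\ref{sec:appl} we recover the consequences for Betti numbers, Bass
numbers and homological dimensions.

\section{Main results}\label{sec:main}

We first fix the notation and recall the classical facts that we need. We then
isolate a property of graded modules that coherent functors preserve, and show
that it implies each assertion of the main theorem.

\begin{notations}
Let $r\ge1$ and $\bn=\{0,1,2,\dots\}$, and order $\bn^r$ componentwise. Write
$\ue_1,\dots,\ue_r$ for the standard basis, $\uone:=(1,\dots,1)$ and
$|\un|:=n_1+\dots+n_r$. A statement holds \emph{eventually}, or for $\un\gg0$,
if it holds on $\ud+\bn^r$ for some $\ud$. An $\bn^r$-graded ring $S$ is
\emph{standard} if it is generated over $S_{\uzero}$ in the degrees
$\ue_1,\dots,\ue_r$. Polynomials have rational coefficients, and $\deg$ is the
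total degree. The zero polynomial has degree $-\infty$, and the zero module has
dimension $-\infty$.
\end{notations}

\begin{setup}\label{setup}
Fix ideals $I_1,\dots,I_r$ of $R$ and modules $N\subseteq M$ in $\fgmod(R)$. The
Rees ring $\cR:=R[I_1t_1,\dots,I_rt_r]\subseteq R[t_1,\dots,t_r]$ is Noetherian
and standard $\bn^r$-graded. For $U\in\fgmod(R)$, we regard
$U[\bt]:=\bigoplus_{\un\in\bn^r}U\bt^{\un}$ as an $\cR$-module. It need not be
finitely generated, but the submodule
\[
\cN:=\bigoplus_{\un\in\bn^r}\bI^{\un}N\,\bt^{\un}\subseteq M[\bt]
\]
is. When $(R,\fm)$ is local, put $\ell_N(\bI):=\dim_{\cR}(\cN/\fm\cN)$, and
define $\ell_M(\bI)$ in the same way with $M$ in place of $N$.
\end{setup}

We use two classical theorems on Hilbert polynomials.
\begin{enumerate}
\item[(H1)] \cite[Thm.~4.1 and Lem.~1.1]{HHRT97} Let $S$ be a Noetherian
standard $\bn^r$-graded ring with $S_{\uzero}$ Artinian local, and $E$ a
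finitely generated graded $S$-module. Then the length of $E_{\un}$ is eventually
a polynomial in $\un$ of degree at most $\dim S-r$.
\item[(H2)] \cite[Prop.~4.6.2]{BH98} Let $R$ be local, $\fa$ a proper ideal, and
$L\in\fgmod(R)$ with $\lambda_R(L/\fa L)<\infty$. Then $\lambda_R(L/\fa^sL)$ is
eventually a polynomial in $s$ of degree $\dim L$.
\end{enumerate}
Recall also that for a finitely generated module $E$ over a ring $S$, and an
ideal $\fa$ of $S$,
\begin{equation}\label{eq:supp}
\Supp_S(E/\fa E)=\Supp_S(E)\cap V(\fa).
\end{equation}
The next lemma is well known.

\begin{lemma}\label{lem:standard}
Let $E$ be a finitely generated graded module over a Noetherian standard
$\bn^r$-graded ring $S$ with $S_{\uzero}=R$.
\begin{enumerate}[\rm(1)]
\item There is $\ud\in\bn^r$ such that $E_{\un}=S_{\un-\um}E_{\um}$ whenever
$\un\ge\um\ge\ud$.
\item The set $\Ass_R(E)$ is finite.
\item If $\lambda_R(E_{\un})$ is eventually finite, then it is eventually a
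polynomial in $\un$. When $(R,\fm)$ is local, the degree is at most
$\dim_S(E/\fm E)-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\ud$ above the degrees of a finite set of homogeneous generators.

(2) The module $E$ has a finite filtration with factors $S/\mathfrak{P}$, where
$\mathfrak{P}$ is prime, and
$\Ass_R(S/\mathfrak{P})=\{\mathfrak{P}\cap R\}$.

(3) Take $\ud$ as in (1) with $\lambda_R(E_{\ud})<\infty$. Then
$E':=\bigoplus_{\un\ge\ud}E_{\un}$ is generated by $E_{\ud}$. So the degree zero
part of $S':=S/\ann_S(E')$ is $R/\ann_R(E_{\ud})$, a finite product of Artinian
local rings. Apply (H1) over each factor. In the local case a power of $\fm$
kills $E'\subseteq E$, so $\dim S'=\dim_SE'\le\dim_S(E/\fm E)$ by
\eqref{eq:supp}.
\end{proof}

In the rest of this section, a \emph{graded module} is an $\bn^r$-graded
$\cR$-module $X$ with every $X_{\un}$ in $\fgmod(R)$, and maps of graded modules
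preserve degrees. For an $R$-linear functor $F$ on $\fgmod(R)$, put
$F(X):=\bigoplus_{\un}F(X_{\un})$. This is a graded module, on which
$x\in\cR_{\um}$ acts by $F$ applied to the multiplication map
$x\colon X_{\un}\to X_{\un+\um}$. The construction is functorial in $X$ and in
$F$. Since $F$ takes multiplication by $a\in R$ to multiplication by $a$, we
have $F(U[\bt])=F(U)[\bt]$.

\begin{definition}
A graded module is \emph{small} if it is finitely generated over $\cR$ and its
support over $\cR$ lies in $\Supp_{\cR}(\cN)$. A \emph{near-isomorphism} is a
map with small kernel and small cokernel. A graded module $X$ is
\emph{approximated by} $U\in\fgmod(R)$ if there is a near-isomorphism
$U[\bt]\to X$.
\end{definition}

The condition on the support is needed only for the degree bound. As $\cR$ is
Noetherian, if $E'\to E\to E''$ is exact and $E'$, $E''$ are small, then $E$ is
small.

\begin{lemma}\label{lem:key}
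A coherent functor $F$ preserves near-isomorphisms. In particular, if $X$ is
approximated by $U$, then $F(X)$ is approximated by $F(U)$.
\end{lemma}

\begin{proof}
Let $f\colon A\to B$ and $f'\colon A'\to B'$ be maps of graded modules, and let
$\alpha\colon A\to A'$ and $\beta\colon B\to B'$ be near-isomorphisms with
$\beta f=f'\alpha$. We claim that the induced maps
\[
\kappa\colon\ker f\to\ker f',\qquad
\gamma\colon\im f\to\im f',\qquad
\rho\colon\coker f\to\coker f'
\]
are near-isomorphisms. This holds for $\gamma$, since
$\ker\gamma\subseteq\ker\beta$ and $\coker\gamma$ is a quotient of
$\coker\alpha$. It follows for $\kappa$ and $\rho$ from the exact sequences
\begin{gather*}
0\to\ker\kappa\to\ker\alpha\to\ker\gamma\to\coker\kappa\to\coker\alpha,\\
\ker\beta\to\ker\rho\to\coker\gamma\to\coker\beta\to\coker\rho\to0
\end{gather*}
of the snake lemma.

Now let $\phi$ be a near-isomorphism. Then so is
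$h_{R^a}(\phi)=\phi^{\oplus a}$ for every $a$. A finite presentation of
$L\in\fgmod(R)$ exhibits $h_L$ as the kernel of a transformation
$h_{R^a}\to h_{R^b}$, so $h_L(\phi)$ is a near-isomorphism by the claim. Since
$F$ is the cokernel of some $h_{L'}\to h_L$, the claim gives the same for
$F(\phi)$.
\end{proof}

Suppose that $X$ is approximated by $U$. Let
$K=\bigoplus K_{\un}\bt^{\un}$ and $C$ be the kernel and the cokernel of a
near-isomorphism $U[\bt]\to X$. Thus $K_{\un}\subseteq U$, and there are exact
sequences
\begin{equation}\label{eq:ses}
0\longrightarrow U/K_{\un}\longrightarrow X_{\un}\longrightarrow C_{\un}
\longrightarrow0 .
\end{equation}
By Lemma~\ref{lem:standard}.(1), every sufficiently large $\ud$ satisfies
\begin{equation}\label{eq:gen}
K_{\un}=\bI^{\un-\um}K_{\um}\quad\text{and}\quad
C_{\un}=\cR_{\un-\um}C_{\um}\qquad\text{for }\un\ge\um\ge\ud.
\end{equation}
For $1\le i\le r$, put $D^i:=K/I_iK$, where $I_i\subseteq R$ acts in degree
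zero. This $\cR$-module is finitely generated, and
$D^i_{\un}=K_{\un}/K_{\un+\ue_i}$ for $\un\ge\ud$. Given $\un\ge\ud$, go from
$\ud$ to $\un$ in unit steps, raising the first coordinate, then the second, and
so on. This filters $U/K_{\un}$ with the factors
\begin{equation}\label{eq:factors}
U/K_{\ud}\quad\text{and}\quad
D^i_{(n_1,\dots,n_{i-1},\,j,\,d_{i+1},\dots,d_r)}
\qquad(1\le i\le r,\ \ d_i\le j<n_i).
\end{equation}
We keep this notation in the next two proofs.

\begin{proposition}\label{prop:stable}
Let $X$ be approximated by $U$, and let $J$ be an ideal of $R$. Then
$\Supp_R(X_{\un})$, $\Ass_R(X_{\un})$ and $\grade(J,X_{\un})$ stabilize.
\end{proposition}

\begin{proof}
For $\un\ge\ud+\uone$, formulas \eqref{eq:gen} and \eqref{eq:supp} give
\[
\Supp_R(U/K_{\un})=\Supp_R(U/K_{\ud})\cup
\big(\Supp_R(K_{\ud})\cap V(I_1\cdots I_r)\big),
\]
which does not depend on $\un$. By \eqref{eq:gen}, the ideals $\ann_R(C_{\un})$
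increase with $\un\ge\ud$. This family of ideals has a maximal member, and is
constant from that index on. Hence $\Supp_R(X_{\un})$ stabilizes by
\eqref{eq:ses}. In view of Lemma~\ref{lem:key}, we have proved that
\begin{equation}\label{eq:G}
\Supp_R\big(G(X_{\un})\big)\text{ stabilizes for every coherent functor }G.
\end{equation}

By \eqref{eq:ses} and \eqref{eq:factors}, every $\Ass_R(X_{\un})$ with
$\un\ge\ud$ is contained in
\[
\Ass_R(U/K_{\ud})\cup\Ass_R(D^1)\cup\dots\cup\Ass_R(D^r)\cup\Ass_R(C),
\]
a finite set by Lemma~\ref{lem:standard}.(2). A prime $\fp$ is associated to
$X_{\un}$ exactly when it lies in the support of $\Hom_R(R/\fp,X_{\un})$.
Applying \eqref{eq:G} to $G=h_{R/\fp}$ for each $\fp$ in the finite set, we see
that $\Ass_R(X_{\un})$ stabilizes.

Finally, let $J$ be generated by $g$ elements. Then $\grade(J,X_{\un})$ is the
least $i\le g$ with $\Ext^i_R(R/J,X_{\un})\ne0$, and is $\infty$ if there is no
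such $i$; see \cite[Thms.~1.2.5 and 1.6.17]{BH98}. Apply \eqref{eq:G} to
$G=\Ext_R^i(R/J,-)$ for $0\le i\le g$.
\end{proof}

\begin{proposition}\label{prop:length}
Let $X$ be approximated by $U$, and let $\lambda_R(X_{\un})$ be eventually
finite.
\begin{enumerate}[\rm(1)]
\item There is a polynomial $P$ with $\lambda_R(X_{\un})=P(\un)$ for $\un\gg0$.
\item If $R$ is local, then $\deg P\le\max\{\dim U,\ \ell_N(\bI)-r\}$. If in
addition some $I_i$ is proper, then $\deg P\ge\dim U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:ses}, the modules $U/K_{\un}$, $C_{\un}$ and
$D^i_{\un}\subseteq U/K_{\un+\ue_i}$ have finite length for $\un\gg0$. Using
Lemma~\ref{lem:standard}.(3), enlarge $\ud$ so that, for all $\un\ge\ud$, these
lengths are finite and those of $C_{\un}$ and $D^i_{\un}$ are given by
polynomials $P_C$ and $P_i$. By \eqref{eq:factors}, the length of $U/K_{\un}$
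for $\un\ge\ud$ is
\[
Q(\un):=\lambda_R(U/K_{\ud})+\sum_{i=1}^r\ \sum_{j=d_i}^{n_i-1}
P_i(n_1,\dots,n_{i-1},j,d_{i+1},\dots,d_r).
\]
This is a polynomial in $\un$, because each power sum
$\sum_{j=d_i}^{n_i-1}j^c$ is a polynomial in $n_i$. Take $P:=Q+P_C$.

(2) Let $\fm$ be the maximal ideal. As $C$ is small, \eqref{eq:supp} gives
$\dim_{\cR}(C/\fm C)\le\ell_N(\bI)$, so $\deg P_C\le\ell_N(\bI)-r$ by
Lemma~\ref{lem:standard}.(3). For the upper bound it remains to show that
$\deg Q\le\dim U$. Put $\fa:=I_1\cdots I_r$. If $\fa=R$, then $Q$ is the
constant $\lambda_R(U/K_{\ud})$, and we are done.

So let $\fa\ne R$, that is, let some $I_i$ be proper. By \eqref{eq:gen} and
(H2), the polynomial
\[
q(s):=Q(\ud+s\uone)=\lambda_R(U/K_{\ud})+\lambda_R(K_{\ud}/\fa^sK_{\ud})
\qquad(s\in\bn)
\]
has degree $\max\{\dim(U/K_{\ud}),\ \dim K_{\ud}\}=\dim U$. The modules
$K_{\un}$ decrease for $\un\ge\ud$, so
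\[
0\le Q(\ud+s\uv)\le q(s|\uv|)\qquad\text{for all }s\in\bn,\ \uv\in\bn^r.
\]
If $Q\ne0$, choose $\uv\ge\uone$ at which the top degree form of $Q$ does not
vanish. Then $Q(\ud+s\uv)$ has degree $\deg Q$ in $s$, whence
$\deg Q\le\deg q=\dim U$. Lastly, $P(\ud+s\uone)\ge q(s)\ge0$ for all $s\in\bn$,
so $\deg P\ge\dim U$.
\end{proof}

The main theorem now follows at once.

\begin{theorem}\label{th:main}
In {\rm Setup~\ref{setup}}, let $F$ be a coherent functor and $J$ any ideal of
$R$.
\begin{enumerate}[\rm(1)]
\item The family of sets $\Ass_R\big(F(M/\bI^{\un}N)\big)$ stabilizes.
\item The family of values $\grade\big(J,F(M/\bI^{\un}N)\big)$ stabilizes.
\item If $\lambda_R\big(F(M/\bI^{\un}N)\big)$ is eventually finite, then it
eventually agrees with a polynomial $P\in\mathbb{Q}[n_1,\dots,n_r]$. When $R$ is
local,
\[
\deg P\le\max\{\dim F(M),\ \ell_N(\bI)-r\}
\le\max\{\dim F(M),\ \ell_M(\bI)-r\}.
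\]
If moreover some $I_i$ is proper, then $\deg P\ge\dim F(M)$, so that both
inequalities are equalities whenever $\dim F(M)\ge\ell_M(\bI)-r$.
\end{enumerate}
\end{theorem}

\begin{proof}
The surjection $M[\bt]\to\bigoplus_{\un}M/\bI^{\un}N$ has kernel $\cN$, so it is
a near-isomorphism. By Lemma~\ref{lem:key}, the graded module
$\bigoplus_{\un}F(M/\bI^{\un}N)$ is approximated by $F(M)$. Apply
Propositions~\ref{prop:stable} and~\ref{prop:length}. The remaining inequality
$\ell_N(\bI)\le\ell_M(\bI)$ follows from \eqref{eq:supp}, since
$\cN\subseteq\bigoplus_{\un}\bI^{\un}M\,\bt^{\un}$.
\end{proof}

\begin{remark}
The criterion for equality is stated in \cite[Thm.~2.12]{DGPPS} for
$\dim F(M)>\ell_M(\bI)-r$, with no mention of a proper ideal. That hypothesis
has to be understood there as well. Indeed, let every $I_i$ equal $R$, let
$N=M=R$ with $\dim R>0$, and let $F$ be the identity. Then $P=0$, although
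$\dim F(M)>0=\ell_M(\bI)-r$.
\end{remark}

The next example shows that the bound is sharp: for every $r$, each term of the
maximum can be the degree.

\begin{example}
Let $R=k[[x_1,\dots,x_c]]$, where $k$ is a field and $c\ge1$. Let $N=M=R$, and
let every $I_i$ be the maximal ideal $\fm$. Then $\cR/\fm\cR$ is the Segre
product $k[x_jt_i: 1\le j\le c,\ 1\le i\le r]$, of dimension $c+r-1$. So
$\ell_M(\bI)-r=c-1$. For the identity functor,
$P(\un)=\binom{|\un|+c-1}{c}$ has degree $c=\dim F(M)$. For $F=\Tor_1^R(k,-)$,
we have $F(M)=0$ and $F(M/\bI^{\un}N)\cong\fm^{|\un|}/\fm^{|\un|+1}$ when
$\un\ne\uzero$. Hence $P(\un)=\binom{|\un|+c-1}{c-1}$ has degree
$\ell_M(\bI)-r$.
\end{example}

\section{Applications}\label{sec:appl}

The same arguments give the companion results \cite[Thms.~2.3 and 3.1]{DGPPS},
the second with $\ell_N(\bI)$ in place of $\ell_M(\bI)$.

\begin{theorem}\label{th:graded}
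Let $\sm$ be a finitely generated $\bz^r$-graded module over a Noetherian
standard $\bn^r$-graded ring $S$ with $S_{\uzero}=R$. Let $F$ be a coherent
functor and $J$ an ideal of $R$. Then $\Supp_R(F(\sm_{\un}))$,
$\Ass_R(F(\sm_{\un}))$ and $\grade(J,F(\sm_{\un}))$ stabilize. If
$\lambda_R(F(\sm_{\un}))$ is eventually finite, then it is eventually a
polynomial in $\un$.
\end{theorem}

\begin{proof}
If $X$ is a finitely generated graded $S$-module and $G$ is coherent, then
$G(X):=\bigoplus_{\un}G(X_{\un})$ is a subquotient of some $X^{\oplus a}$, and
so is finitely generated. With this fact in place of Lemma~\ref{lem:key}, the
proofs of Propositions~\ref{prop:stable} and~\ref{prop:length}.(1) apply over
$S$, with $U=0$ and $C=X=F(\sm)$.
\end{proof}

\begin{theorem}
Let $R$ be local and $F$ a coherent functor. Put $X_{\un}:=F(M/\bI^{\un}N)$, or
$X_{\un}:=F(\sm_{\un})$ with $\sm$ as in {\rm Theorem~\ref{th:graded}}.
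\begin{enumerate}[\rm(1)]
\item Each Betti number $\beta_i^R(X_{\un})$ and each Bass number
$\mu^i_R(X_{\un})$ is eventually a polynomial in $\un$. In the first case its
degree is at most $\max\{0,\ \ell_N(\bI)-r\}$.
\item The values $\pd_R(X_{\un})$ and $\id_R(X_{\un})$ stabilize.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k$ be the residue field, let $X:=\bigoplus_{\un}X_{\un}$, and let $G$ be
$\Tor_i^R(k,-)$ or $\Ext^i_R(k,-)$. All values of $G$ have finite length. In the
first case $G(X)$ is approximated by $G(F(M))$, by two applications of
Lemma~\ref{lem:key}. In the second case $X$ is finitely generated over $S$. Thus
Propositions~\ref{prop:stable} and~\ref{prop:length}, or
Theorem~\ref{th:graded}, prove (1) and show that the vanishing of $G(X_{\un})$
is eventually independent of $\un$.

For $0\ne L\in\fgmod(R)$, we have $\Tor_i^R(k,L)\ne0$ exactly when
$0\le i\le\pd_RL$. By \cite{R76}, we have $\Ext^i_R(k,L)\ne0$ exactly when
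$\depth L\le i\le\id_RL$. Each of $\pd_RL$ and $\id_RL$ is infinite or at most
$\dim R$; see \cite[Thms.~1.3.3 and 3.1.17]{BH98}. So $\pd_R(X_{\un})$ and
$\id_R(X_{\un})$ are determined by which of the finitely many modules
$G(X_{\un})$ with $i\le\dim R+1$ vanish. This proves (2).
\end{proof}

\end{document}
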